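\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Kol}{\mathrm{Kol}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\PD}{\mathtt{PD}}
\newcommand{\PY}{\mathtt{PY}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Up}{\mathcal{U}}
\newcommand{\Lo}{\mathcal{D}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Sharp normal approximation for hierarchical Dirichlet processes]{Sharp normal approximation for hierarchical Dirichlet processes of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

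\begin{document}

\begin{abstract}
A hierarchical Dirichlet process with $d$ levels is obtained by repeatedly using one Dirichlet process as the base measure of the next. We show that the Kolmogorov distance between its standardized homozygosity and the normal law has exact order $\min\{1,(\theta_1^{-1}+\dots+\theta_d^{-1})^{1/2}\}$, uniformly over all depths $d$ and all concentration parameters $\theta_1,\dots,\theta_d>0$. We also prove a multivariate central limit theorem with explicit covariances, and find the scale at which Gaussian moderate deviations break down. The upper bound extends to hierarchical Pitman-Yor processes indexed by trees, with constants that do not depend on the number of groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu$ be a probability measure on a Polish space, and let $0\le\sigma<1$ and $\theta>0$. Take weights $(P_1,P_2,\ldots)$ from the {\em Poisson-Dirichlet distribution} $\PD(\sigma,\theta)$ and, independently, iid points $\zeta_1,\zeta_2,\ldots$ from $\nu$. The random measure $\sum_kP_k\delta_{\zeta_k}$ is the {\em Pitman-Yor process} with discount $\sigma$, concentration $\theta$, and base $\nu$. We write $\PY(\sigma,\theta,\nu)$ for its law. The case $\sigma=0$ is the {\em Dirichlet process}; see \cite{Pit06} for background.

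The {\em hierarchical Dirichlet process} (HDP) of Teh, Jordan, Beal, and Blei \cite{TJBB06} iterates this construction. Given $\theta_1,\dots,\theta_d>0$ and a diffuse measure $G_0=\nu$, the HDP with $d$ levels is the Markov chain
\begin{equation}\label{chain}
G_i\mid G_{i-1}\sim\PY(0,\theta_i,G_{i-1}),\qquad 1\le i\le d.
\end{equation}
For an integer $m\ge2$, its {\em homozygosity} of order $m$ is
\[
H_m=\sum_xG_d\{x\}^m,
\]
the conditional probability that $m$ draws from $G_d$ coincide. Ecologists know $H_2$ as the Simpson index.

For $d=1$, asymptotic normality as $\theta_1\to\infty$ is due to Griffiths \cite{Gri79} when $m=2$, and to Joyce, Krone, and Kurtz \cite{JKK02} jointly in $m$. Handa \cite{Han09} treated the Pitman-Yor process, and Feng and Gao \cite{FG08} obtained moderate deviations. Berry-Esseen bounds for linear functionals of one-level normalized random measures appear in \cite{ZFH24}.

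Our starting point is the work of Feng and Paguyo \cite{FP24}. They proved the central limit theorem (CLT) for $d=2$, when $(\theta_1,\theta_2)=(\alpha,\beta)$ tends to infinity with $\alpha/\beta\to c\in(0,\infty)$. They also treated a fixed number of groups and a finite dimensional version of the model. In \cite{FP26} they extended the CLT to the hierarchical Pitman-Yor process of \cite{Teh06}, again with two levels, a fixed number of groups, and a positive finite limiting ratio. These theorems give no rate of convergence. The multivariate CLT and the case of more than two levels are proposed as further problems in \cite[Section 6]{FP24}.

In this paper we remove all restrictions on the depth and on the parameters in \eqref{chain}, and we determine the error in the normal approximation up to constant factors.

\subsection{Main Results}

Let $\Phi$ be the standard normal distribution function. For a random variable $X$, write
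\[
\tilde X=\frac{X-\E X}{\sqrt{\Var X}},\qquad \Kol(X)=\sup_{x\in\R}|P(X\le x)-\Phi(x)|.
\]
For the model \eqref{chain}, put $\eps_i=1/\theta_i$ and $\eps=\eps_1+\dots+\eps_d$.

\begin{theorem}\label{ThmSharp}
For every $m\ge2$ there are constants $c_m,C_m>0$ such that, for all $d\ge1$ and all $\theta_1,\dots,\theta_d>0$,
\[
c_m\min\{1,\sqrt\eps\}\le\Kol(\tilde H_m)\le C_m\min\{1,\sqrt\eps\}.
\]
In particular, along any sequence of depths and parameters, $\tilde H_m\xrightarrow{D}N(0,1)$ if and only if $\eps\to0$.
\end{theorem}

To describe the mean and covariances, let $g_i(s)=-\eps_i^{-1}\log(1-\eps_is)$ and define $\mu_m$ by
\begin{equation}\label{mudef}
g_1\circ g_2\circ\dots\circ g_d(s)=\sum_{m\ge1}\mu_m\frac{s^m}{m!}.
\end{equation}
Then $\mu_m$ is a homogeneous polynomial of degree $m-1$ in $\eps_1,\dots,\eps_d$ with nonnegative coefficients, and $\mu_1=1$, $\mu_2=\eps$. Set
\[
b_{m,i}=\mu_m+\sum_{j=1}^i\eps_j\frac{\partial\mu_m}{\partial\eps_j},\qquad
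V_{m,n}=\mu_{m+n}-\sum_{i=1}^d\eps_i\,b_{m,i}\,b_{n,i}.
\]

\begin{theorem}\label{ThmJoint}
Let $m,n\ge2$. As $\eps\to0$, uniformly in $d$ and $\theta_1,\dots,\theta_d$,
\[
\E H_m=\mu_m+O(\eps^m),\qquad \cov(H_m,H_n)=V_{m,n}+O(\eps^{m+n}),\qquad V_{m,m}\asymp\eps^{2m-1},
\]
and $\Kol\big((H_m-\mu_m)/\sqrt{V_{m,m}}\big)=O(\sqrt\eps)$. If in addition $\eps^{1-m-n}V_{m,n}\to\Sigma_{m,n}$ for all $m,n\ge2$, then
\[
\big(\eps^{1/2-m}(H_m-\mu_m)\big)_{m\ge2}\xrightarrow{D}N(\bm0,\bm\Sigma)
\]
in the sense of finite dimensional distributions.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}[label=(\alph*)]
\item Let $d=2$ and $(\theta_1,\theta_2)=(\alpha,\beta)$. The CLT holds exactly when $\min\{\alpha,\beta\}\to\infty$, and the error has order $\min\{\alpha,\beta\}^{-1/2}$. In terms of unsigned Stirling numbers of the first kind,
\[
\mu_m=\sum_{j=1}^m{m\brack j}\frac{(j-1)!}{\alpha^{j-1}\beta^{m-j}},\qquad
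b_{m,1}=\sum_{j=1}^m{m\brack j}\frac{j!}{\alpha^{j-1}\beta^{m-j}},\qquad b_{m,2}=m\mu_m.
\]
When $\alpha/\beta\to c\in(0,\infty)$, the ratio $\beta V_{m,m}/\mu_m^2$ tends to the variance $\sigma_c^2$ of \cite[Theorem 1.1]{FP24}. The cases $c=0$ and $c=\infty$, which are anticipated in the remarks following that theorem, are now included.
\item A different limit appears when $\max_i\eps_i/\eps\to0$. Each squarefree monomial of degree $m-1$ has coefficient $\prod_{j=2}^m\binom j2$ in $\mu_m$, and the other monomials are negligible. Hence $\mu_m\sim m!(\eps/2)^{m-1}$ and $b_{m,i}/\mu_m=1+(m-1)(\eps_1+\dots+\eps_i)/\eps+o(1)$. A Riemann sum gives
\[
\Sigma_{m,n}=2^{1-m-n}\Big((m+n)!-\tfrac13\,m!\,n!\,(2mn+m+n+2)\Big).
\]
\end{enumerate}

We prove the upper bound in a setting that allows groups and discounts. Take a finite rooted tree, and write $u\preceq v$ if $u$ lies on the path from the root to $v$. Each vertex $v$ has parameters $\sigma_v\in[0,1)$ and $\theta_v>0$. Starting from the root, draw $G_v\sim\PY(\sigma_v,\theta_v,G_{p(v)})$, conditionally independently, where $p(v)$ is the parent of $v$. The root has base $\nu$, which may now have atoms. Give the leaves weights $w_\ell>0$ with sum one, and let $w_v=\sum_{\ell\succeq v}w_\ell$. For a function $a$ on $m$-tuples of leaves with values in $[0,1]$, define
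\[
H_m^a=\sum_x\ \sum_{\ell_1,\dots,\ell_m}a(\ell_1,\dots,\ell_m)\prod_{k=1}^mw_{\ell_k}G_{\ell_k}\{x\}.
\]
When $a\equiv1$ this is the homozygosity of the pooled population $\sum_\ell w_\ell G_\ell$, and we write $H_m$. Let $\nu_*=\max_x\nu\{x\}$ and
\[
t_\ell=\sum_{v\preceq\ell}\frac{w_v}{\theta_v},\qquad
\eps=\sum_\ell w_\ell t_\ell=\sum_v\frac{w_v^2}{\theta_v},\qquad
\eps_*=\nu_*+\max_\ell t_\ell.
\]
For \eqref{chain} the tree is a path, and $\eps_*=\eps$ has its earlier meaning. For $K\ge1$, call the model {\em $K$-regular} if
\[
\max_v\sigma_v\le1-\frac1K,\qquad \max_\ell\sum_{v\preceq\ell}\frac1{\theta_v}\le K,\qquad
\eps_*\le K\eps,\qquad \nu_*\le\frac12,\qquad a\ge\frac1K.
\]

\begin{theorem}\label{ThmTree}
There are constants $c,C>0$, depending only on $m$ and $K$, such that every $K$-regular model satisfies
\[
c\,\eps^{2m-1}\le\Var H_m^a\le C\eps^{2m-1},\qquad \Kol(\tilde H^a_m)\le C\sqrt\eps.
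\]
Along a sequence of $K$-regular models, $\tilde H_m^a\xrightarrow{D}N(0,1)$ if and only if $\eps\to0$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}[label=(\alph*)]
\item The models with $L$ groups in \cite{FP24,FP26} have a diffuse base, a root with concentration $\alpha$, and $L$ leaves with concentration $\beta$ and weight $1/L$. The statistic studied there corresponds to $a=m_1!\cdots m_L!/m!\ge1/m!$, where $m_k$ counts the occurrences of leaf $k$. Here
\[
\eps_*=\eps=\frac1\alpha+\frac1{L\beta}.
\]
So for fixed discounts and $\alpha,\beta$ bounded away from zero, the CLT holds if and only if $\alpha\to\infty$ and $L\beta\to\infty$. The group concentration $\beta$ may stay fixed.
\item The finite dimensional HDP of \cite{FP24} is the case of two levels with $\nu$ uniform on $n$ points. The theorem applies whenever $\alpha,\beta\to\infty$ and $\min\{\alpha,\beta\}=O(n)$.
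\item If $\nu$ is diffuse, then $\eps_*\le\eps/\min_\ell w_\ell$. Thus on a fixed weighted tree no relation between the concentrations is needed.
\end{enumerate}

The last theorem locates the end of the Gaussian regime in the tails.

\begin{theorem}\label{ThmMDP}
Consider a sequence of $K$-regular models with $\eps\to0$, and numbers $x\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $x\eps^{1/(4m-2)}\to0$, then $\tilde H_m^a/x$ satisfies the large deviation principle with speed $x^2$ and rate function $y^2/2$. In particular, $x^{-2}\log P(\tilde H^a_m>x)\to-1/2$.
\item For the HDP \eqref{chain}, if $x\eps^{1/(4m-2)}\to\infty$ and $x\sqrt\eps\to0$, then $x^{-2}\log P(\tilde H_m>x)\to0$.
\end{enumerate}
\end{theorem}

\subsection{Outline}

Section \ref{SecPrelim} collects notation and known tools. Section \ref{SecCum} bounds all joint cumulants of the homozygosities on an arbitrary tree. Section \ref{SecTree} bounds the characteristic function and proves Theorems \ref{ThmTree} and \ref{ThmMDP}(i). Section \ref{SecHDP} computes the first three cumulants for the HDP and proves the remaining statements. Section \ref{SecFinal} lists what is left open.

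\section{Preliminaries}\label{SecPrelim}

\subsection{Notation}

The letters $c,C$ denote positive constants that may change from line to line. Unless we say otherwise, they and the constants in $O(\cdot)$ depend only on $K$ and on the orders of the homozygosities involved. We write $x\asymp y$ for $cy\le x\le Cy$. Let $[r]=\{1,\dots,r\}$ and $(x)_{(n)}=x(x+1)\cdots(x+n-1)$, and let $\ST(\Gamma)$ be the number of spanning trees of a graph $\Gamma$.

For a function $y$ on the nonempty subsets of $[r]$, set
\[
\mathcal C(y)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}y(A),
\]
where $\pi$ runs over the partitions of $[r]$. The choice $y(A)=\E\prod_{j\in A}X_j$ gives the {\em joint cumulant} $\kappa(X_1,\dots,X_r)$. We write $\kappa_r(X)$ when all $X_j$ equal $X$.

\subsection{Auxiliary Results}

Sample $n$ indices independently from $\PD(\sigma,\theta)$ weights and group the equal ones. The result is a {\em $(\sigma,\theta)$ partition} of $[n]$. It equals a given partition with block sizes $n_1,\dots,n_k$ with probability
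\begin{equation}\label{EP}
\frac{\prod_{j=1}^{k-1}(\theta+j\sigma)}{\prod_{j=1}^{n-1}(\theta+j)}\prod_{j=1}^k(1-\sigma)_{(n_j-1)};
\end{equation}
see \cite[Chapter 3]{Pit06}. The formula also defines a random partition when $\theta=0$. We need two consequences of Pitman's duality between coagulation and fragmentation.

\begin{lemma}[Theorem 12, \cite{Pit99}]\label{Pitman}
Let $0\le\sigma<s<1$ and $\theta>0$.
\begin{enumerate}[label=(\roman*)]
\item Splitting the blocks of a $(0,\theta)$ partition by independent $(\sigma,0)$ partitions gives a $(\sigma,\theta)$ partition.
\item If $G'\sim\PY(\sigma/s,\theta/s,G)$ and $G''\mid G'\sim\PY(s,\theta,G')$, then $G''\sim\PY(\sigma,\theta,G)$.
\end{enumerate}
\end{lemma}

The next inequality is due to F\'eray, M\'eliot, and Nikeghbali \cite{FMN16}, who state it for mixed moments. We apply it to other set functions, so we recall their argument.

\begin{lemma}\label{FMN}
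Let $\Gamma$ be a graph on $[r]$. Suppose that $|y|\le1$, and that $y(A\cup A')=y(A)y(A')$ whenever $A,A'$ are disjoint and no edge joins them. Then $|\mathcal C(y)|\le2^{r-1}\ST(\Gamma)$.
\end{lemma}

\begin{proof}
Refine each partition $\pi$ to $\pi'$ by splitting its blocks into connected components. This does not change $\prod_Ay(A)$. The partitions $\pi$ with a given $\pi'$ correspond to the partitions of the quotient graph $\Gamma/\pi'$ into independent sets. The sum of $(-1)^{|\pi|-1}(|\pi|-1)!$ over them is the linear coefficient of the chromatic polynomial of $\Gamma/\pi'$. By Whitney's broken circuit theorem, its modulus is at most $\ST(\Gamma/\pi')$.

Hence $|\mathcal C(y)|\le\sum_{\pi'}\ST(\Gamma/\pi')$, where $\pi'$ has connected blocks. Lift a spanning tree of $\Gamma/\pi'$ to $\Gamma$, and add a marked spanning tree inside each block. This injects the objects being counted into the set of spanning trees of $\Gamma$ with a marked subset of edges.
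\end{proof}

A centered variable $W$ with variance one satisfies the {\em Statulevi\v cius condition} if
\begin{equation}\label{Stat}
|\kappa_r(W)|\le(r!)^m\Delta^{2-r}\qquad\text{for all }r\ge3.
\end{equation}

\begin{lemma}[Theorem 1.1, \cite{DE13}]\label{DE}
Suppose that a sequence of variables $W$ satisfies \eqref{Stat} with $m$ fixed, and that $x\to\infty$ with $x=o(\Delta^{1/(2m-1)})$. Then $W/x$ satisfies the large deviation principle with speed $x^2$ and rate function $y^2/2$.
\end{lemma}

The general theory \cite{SS91,DJS22} derives from \eqref{Stat} only the rate $\Delta^{-1/(2m-1)}$, while we need $\Delta^{-1}$. We therefore use \eqref{Stat} just for low frequencies, through a standard truncation argument from that theory.

\begin{lemma}\label{Low}
If $W$ satisfies \eqref{Stat} and $\Delta\ge\Delta_0(m)$, then for $|t|\le\log\Delta$,
\[
\Big|\E e^{\ii tW}-e^{-t^2/2}\Big(1-\frac{\ii\kappa_3(W)t^3}6\Big)\Big|\le\frac{C|t|}{\Delta^2}.
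\]
\end{lemma}

\begin{proof}
Let $s$ be the largest even integer not exceeding $\Delta^{1/m}$, and let $Q(z)=\sum_{r=2}^s\kappa_r(W)z^r/r!$. For $|z|\le\sqrt s$ we have $s^{m-1}|z|/\Delta\le s^{-1/2}$. Since $r!\le2s^{r-2}$ for $3\le r\le s$ and $r!\le24s^{r-4}$ for $4\le r\le s$, summing geometric series gives, for large $\Delta$,
\[
|Q(z)|\le|z|^2,\qquad |Q(z)-z^2/2-\kappa_3(W)z^3/6|\le C|z|^4\Delta^{-2}.
\]
Write $e^{Q(z)}=\sum_ka_kz^k$. Then $a_k=\E W^k/k!$ for $k\le s$, and Cauchy's estimate gives $|a_k|\le e^ss^{-k/2}$ for all $k$. Since $s$ is even, Taylor's theorem yields, for $|t|\le\log\Delta$,
\[
|\E e^{\ii tW}-e^{Q(\ii t)}|\le a_s|t|^s+\sum_{k\ge s}|a_k||t|^k\le3\big(e|t|/\sqrt s\big)^s\le|t|\Delta^{-2}.
\]
In the same range, $e^{Q(\ii t)}=e^{-t^2/2}\big(1-\ii\kappa_3(W)t^3/6+O((t^4+t^6)\Delta^{-2})\big)$.
\end{proof}

\section{Cumulant Bounds for the Homozygosity}\label{SecCum}

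This section proves the following bound, which needs no regularity assumption.

\begin{proposition}\label{Cum}
Let $r\ge1$, $m_1,\dots,m_r\ge2$, and $N=m_1+\dots+m_r$. On every tree,
\[
|\kappa(H_{m_1}^{a_1},\dots,H_{m_r}^{a_r})|\le N^{N-2}(6\eps_*)^{N-1}.
\]
\end{proposition}

We build the genealogy of $N$ samples so that samples interact only along the edges of a random graph. We then apply Lemma \ref{FMN} to each realization of the graph. For cumulant estimates in one-level Ewens permutations by a different method, see \cite{Fer13}.

\subsection{Tables and Lineages}\label{SecTables}

We use the Chinese restaurant franchise description \cite{TJBB06,Teh06}. Take independent weights $P^v\sim\PD(\sigma_v,\theta_v)$, and call each pair $(v,k)$ a {\em table}. Given the weights, every table at a nonroot vertex $v$ independently chooses a parent table $(p(v),k')$, with probability $P^{p(v)}_{k'}$. Root tables receive iid {\em labels} from $\nu$, and other tables inherit the labels of their parents. Then $G_v$ puts mass $P^v_k$ at the label of $(v,k)$, for each $k$.

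A {\em sample} chooses a leaf table $(\ell,k)$ with probability $w_\ell P^\ell_k$ and takes its label. Given the tables, samples are independent. So $H_m^a$ is the conditional expectation of
\[
a(\ell_1,\dots,\ell_m)\,\one\{\text{samples $1,\dots,m$ have the same label}\}.
\]

After averaging over the tables, the {\em genealogy} of finitely many samples has the following law. Each sample starts a lineage at an independent leaf with law $(w_\ell)$. At each vertex $v$, the arriving lineages are grouped by an independent $(\sigma_v,\theta_v)$ partition, and each block moves toward the root as a single lineage. The lineages leaving the root receive iid labels from $\nu$.

\subsection{A Graphical Construction}\label{SecGraph}

For $i\ne j$ in $[N]$ and each vertex $v$, take the following independent variables:
\begin{itemize}
\item a leaf $\ell_i$ with law $(w_\ell)$, and a label $\zeta_i\sim\nu$;
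\item an exponential time $F_i^v$ of rate $\theta_v/2$, and a $(\sigma_v,0)$ partition $\Pi_i^v$ of $\{1,2,\ldots\}$;
\item an exponential time $E^v_{ij}=E^v_{ji}$ of rate one.
\end{itemize}

For each $A\subset[N]$ we build a genealogy of $A$. Sample $i\in A$ starts at $\ell_i$, and each lineage is named after the smallest sample in it. At a vertex $v$, all arriving lineages are active at time zero. At time $F_i^v$, lineage $i$ becomes inactive. At time $E_{ij}^v$, where $i<j$, if both lineages are present and active, then the block of $j$ is joined to the block of $i$ and $j$ becomes inactive.

This is Kingman's coalescent with freezing at rate $\theta_v/2$, so the final blocks form a $(0,\theta_v)$ partition \cite{Kin82}. Split each block, enumerated increasingly, according to $\Pi_i^v$, where $i$ is its least name. By Lemma \ref{Pitman}(i) we obtain a $(\sigma_v,\theta_v)$ partition, as required. A lineage that leaves the root with name $i$ receives the label $\zeta_i$.

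Let $\Gamma$ be the graph on $[N]$ in which $i$ and $j$ are adjacent if $\zeta_i=\zeta_j$, or if $E_{ij}^v<\min\{F_i^v,F_j^v\}$ for some $v\preceq\ell_i,\ell_j$.

\begin{lemma}\label{Graph}
The construction has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The genealogies built for pairwise disjoint sets are independent.
\item If $A,A'$ are disjoint and no edge of $\Gamma$ joins them, then the genealogy of $A\cup A'$ consists of those of $A$ and $A'$ side by side, and the two share no label. In particular, samples with a common label lie in one component of $\Gamma$.
\item $\E\,\ST(\Gamma)\le N^{N-2}(2\eps_*)^{N-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Disjoint sets use disjoint families of variables, which gives (i). The time $E^v_{ij}$ can have an effect only when $i$ and $j$ are adjacent. Induction from the leaves to the root then gives (ii).

For (iii), fix a tree $\tau$ on $[N]$ and root it at $1$. If $j$ has parent $i$ in $\tau$, then adjacency of $i$ and $j$ in $\Gamma$ implies the event
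\[
B_j=\{\zeta_j=\zeta_i\}\cup\bigcup_{v\preceq\ell_i}\{v\preceq\ell_j,\ E_{ij}^v<F_j^v\}.
\]
Suppose that $j$ has no child in $\tau$. Then $\ell_j$, $\zeta_j$, and the times $F_j^v,E_{ij}^v$ occur in no other event $B_k$. Given all the remaining variables, $B_j$ has probability at most
\[
\nu_*+\sum_{v\preceq\ell_i}\frac{w_v}{1+\theta_v/2}\le2\eps_*.
\]
Removing such vertices one at a time gives $P(\tau\subset\Gamma)\le(2\eps_*)^{N-1}$. There are $N^{N-2}$ trees $\tau$ by Cayley's formula.
\end{proof}

\subsection{Proof of the Cumulant Bound}

\begin{proof}[Proof of Proposition \ref{Cum}]
Divide $[N]$ into sets $I_1,\dots,I_r$ of sizes $m_1,\dots,m_r$. For $A\subset[r]$, use the genealogy built for $\bigcup_{j\in A}I_j$ to define
\[
Y(A)=\prod_{j\in A}a_j\big((\ell_i)_{i\in I_j}\big)\,\one\{\text{all samples in $I_j$ have the same label}\}.
\]
Then $\E Y(A)=\E\prod_{j\in A}H^{a_j}_{m_j}$. By Lemma \ref{Graph}(i), the joint cumulant equals $\E\,\mathcal C(Y)$.

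Let $\bar\Gamma$ be the simple graph on $[r]$ obtained from $\Gamma$ by contracting each $I_j$. Lemmas \ref{Graph}(ii) and \ref{FMN} give $|\mathcal C(Y)|\le2^{r-1}\ST(\bar\Gamma)$.

Suppose that $\mathcal C(Y)\ne0$. Then $\bar\Gamma$ is connected. Also $\prod_{A\in\pi}Y(A)\neq0$ for some $\pi$, so each $I_j$ lies in one component of $\Gamma$. Hence $\Gamma$ is connected. Each spanning tree of $\bar\Gamma$ lifts to a forest of $r-1$ edges in $\Gamma$, and this forest extends to a spanning tree of $\Gamma$. Therefore, in all cases,
\[
|\mathcal C(Y)|\le2^{r-1}\binom{N-1}{r-1}\ST(\Gamma)\le3^{N-1}\ST(\Gamma).
\]
Take expectations and use Lemma \ref{Graph}(iii).
\end{proof}

\section{Berry-Esseen Theorem for the Homozygosity on a Tree}\label{SecTree}

To prove Theorem \ref{ThmTree} we still need a lower bound on the variance and control of high frequencies.

\begin{proposition}\label{High}
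Every $K$-regular model satisfies $\Var H_m^a\ge c\eps^{2m-1}$ and
\[
|\E e^{\ii uH_m^a}|\le\exp(-cu^2\eps^{2m-1})+C\eps\qquad\text{for }|u|\le c\eps^{-m}.
\]
\end{proposition}

In a deep hierarchy, no single level need carry a fixed proportion of the variance. We therefore cut the tree into two parts that each carry a fixed proportion of $\eps$. Each table just below the cut picks two candidate parents and tosses a coin to choose between them, a familiar device in anticoncentration. We then find about $1/\eps$ pairs of coins that act on $H_m^a$ independently, each with an effect of order $\eps^m$.

\subsection{Splitting and Cutting the Tree}

Put $s_v=(1+\sigma_v)/2$. Replace each vertex $v$ by two consecutive vertices, the one nearer the root with parameters $(\sigma_v/s_v,\theta_v/s_v)$ and the other with parameters $(s_v,\theta_v)$. By Lemma \ref{Pitman}(ii), the joint law of the leaf measures is unchanged. Each $t_\ell$ is multiplied by a number in $[3/2,2]$, and so is $\eps$. The new model is $2K$-regular.

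It is enough to prove Proposition \ref{High} for the new model. Renaming its parameters and $K$, we may assume that
\begin{equation}\label{nodominant}
w_v/\theta_v\le\tfrac23t_\ell\qquad\text{whenever }v\preceq\ell.
\end{equation}
Let $\Up$ be the set of vertices $v$ with $\sum_{u\prec v}w_u/\theta_u<\eps/6$, and let $\Lo$ be its complement. The set $\Up$ contains the root and is closed under taking ancestors. For $u\in\Up$, put $\lambda_u=\sum_{v\in\Lo,\,v\succ u}w_v^2/\theta_v$.

\begin{lemma}\label{Cut}
We have $\sum_{u\in\Up}\lambda_u^2/\theta_u\ge\eps^3/36^2$.
\end{lemma}

\begin{proof}
By \eqref{nodominant}, the vertices of $\Up$ contribute at most $\eps/6+2t_\ell/3$ to $t_\ell$. Averaging over $\ell$ gives $\sum_{v\in\Lo}w_v^2/\theta_v\ge\eps/6$. For $v\in\Lo$ we have $\sum_{u\in\Up,\,u\prec v}w_u/\theta_u\ge\eps/6$, as one sees from the first vertex of $\Lo$ on the path from the root to $v$. By the Cauchy-Schwarz inequality,
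\[
\frac{\eps^2}{36}\le\sum_{u\in\Up}\frac{w_u\lambda_u}{\theta_u}\le\eps^{1/2}\Big(\sum_{u\in\Up}\frac{\lambda_u^2}{\theta_u}\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Counting Collisions}

Call a table $(v,k)$ a {\em ball} if $v\in\Lo$ and $p(v)\in\Up$. For a ball $i$, let $\bm q_i$ be the vector whose $\ell$th entry is the sum of $w_\ell P^\ell_k$ over the leaf tables $(\ell,k)$ that equal or descend from $i$. Let $q_i=|\bm q_i|$, where $|\cdot|$ denotes the sum of the entries. Let $\xi_i$ be the label of $i$.

Now let every ball independently choose a second parent table by the same rule as the first, and let $\xi_i'$ be the label of that table. Let $\mathcal F$ be the $\sigma$-field generated by all weights, choices, and labels. Define
\[
\mathcal P=\big\{(i,j):i\ne j,\ \xi_i=\xi_j\notin\{\xi_i',\xi_j'\}\big\},\qquad S=\sum_{(i,j)\in\mathcal P}q_i^2q_j^2.
\]

\begin{lemma}\label{Smoments}
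We have $\E S\ge c\eps^3$ and $\Var S\le C\eps^7$.
\end{lemma}

\begin{proof}
Take four samples. Let $\mathcal E$ be the event that, for some $(i,j)\in\mathcal P$, samples $1,2$ descend from ball $i$ and samples $3,4$ descend from ball $j$. Then $S=P(\mathcal E\mid\mathcal F)$. The averaged genealogy is as in Section \ref{SecTables}, with one change. Each lineage that passes from $\Lo$ to $\Up$ arrives as two distinct lineages, its first and second copies.

Fix $u\in\Up$ and $v,v'\in\Lo$ with $u\prec v,v'$, allowing $v=v'$. The event $\mathcal E$ occurs if all of the following hold:
\begin{itemize}
\item lineages $1,2$ merge at $v$, and lineages $3,4$ merge at $v'$;
\item the first copies of the two resulting lineages merge at $u$;
\item no other merger occurs, and both second copies receive labels different from that of the first copies.
\end{itemize}
These events are disjoint for different triples $(u,v,v')$.

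The four leaves lie below the required vertices with probability $w_v^2w_{v'}^2$. At each vertex on their paths to the root, at most four lineages arrive, and we prescribe a partition into $k\le2$ pairs and some singletons. By \eqref{EP}, at a vertex with concentration $\theta$ this has probability at least $(K\theta)^{-k}e^{-6/\theta}$. The condition on labels has probability at least $(1-\nu_*)^2\ge1/4$. Hence
\[
\E S\ge\frac{e^{-24K}}{4K^3}\sum_{u,v,v'}\frac{w_v^2w_{v'}^2}{\theta_u\theta_v\theta_{v'}}
=\frac{e^{-24K}}{4K^3}\sum_{u\in\Up}\frac{\lambda_u^2}{\theta_u}\ge c\eps^3
\]
by Lemma \ref{Cut}.

For the variance, use the construction of Section \ref{SecGraph} with eight samples. Give each sample $k$ a twin name $k'$, with the same leaf and with its own independent label, times, and partitions. Order the names as $1<1'<2<2'<\cdots$. When a lineage named $k$ enters $\Up$ from $\Lo$, name its second copy $k'$. A merged lineage keeps the least of its names. Join two samples in $\Gamma$ if a name of one is adjacent to a name of the other. The proof of Lemma \ref{Graph} applies, except that $B_j$ is now a union of four events of the earlier kind. So $2\eps_*$ becomes $8\eps_*$.

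Let $Y_1$ and $Y_2$ be the indicators of $\mathcal E$ in the genealogies built for $\{1,\dots,4\}$ and $\{5,\dots,8\}$. Let $Y_{12}$ be the indicator that both quadruples satisfy $\mathcal E$ in the genealogy built for $[8]$. Then $\Var S=\E(Y_{12}-Y_1Y_2)$. If $Y_{12}\ne Y_1Y_2$, then each quadruple lies in one component of $\Gamma$, and some edge joins the two quadruples. Thus
\[
\Var S\le P(\Gamma\text{ is connected})\le8^6(8\eps_*)^7.\qedhere
\]
\end{proof}

Let $\bm Z(x)=(w_\ell G_\ell\{x\})_\ell$. Let $\bm Z'(x)$ and $H_k'$ be the versions of $\bm Z(x)$ and $H_k$ in which every ball uses its second parent. Then $H'_k$ has the same law as $H_k$. With $M(x)=|\bm Z(x)|+|\bm Z'(x)|$, we have
\begin{equation}\label{load}
\sum_iq_i\big(\one\{\xi_i=x\}+\one\{\xi'_i=x\}\big)\le M(x),\qquad \sum_xM(x)^k\le2^{k-1}(H_k+H_k').
\end{equation}
Given constants $0<\eta<B$, call $(i,j)\in\mathcal P$ {\em good} if $q_i,q_j\ge\eta\eps$ and if $M\le B\eps$ on its {\em label set} $\{\xi_i,\xi_i',\xi_j'\}$.

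\begin{lemma}\label{Switches}
For suitable $\eta$ and $B$ depending only on $K$, there is an $\mathcal F$-measurable family of good pairs with pairwise disjoint label sets whose size $J$ satisfies
\[
\E J\ge c/\eps,\qquad P(J<c/\eps)\le C\eps.
\]
\end{lemma}

\begin{proof}
By \eqref{load}, the pairs with $q_i<\eta\eps$ contribute at most $\eta\eps\sum_xM(x)^3$ to $S$. The same holds for those with $q_j<\eta\eps$. The pairs with $M(\xi_i')>B\eps$ contribute at most
\[
\frac1{B\eps}\sum_iq_iM(\xi_i)^3M(\xi_i')\le\frac1{B\eps}\sum_iq_i\big(M(\xi_i)^4+M(\xi'_i)^4\big)\le\frac1{B\eps}\sum_xM(x)^5.
\]
The last bound also holds for the pairs with $M(\xi'_j)>B\eps$, and for those with $M(\xi_i)>B\eps$. So the good pairs contribute at least
\[
R=S-8\eta\eps(H_3+H_3')-\frac{48}{B\eps}(H_5+H_5').
\]
Proposition \ref{Cum} gives $\E H_k\le C\eps^{k-1}$ and $\Var H_k\le C\eps^{2k-1}$. By Lemma \ref{Smoments}, we can fix $\eta$ small and $B$ large so that $\E R\ge c\eps^3$. Moreover $\Var R\le C\eps^7$.

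A good pair contributes at most $(B\eps)^4$, so there are at least $R/(B\eps)^4$ good pairs. Fix one of them. By \eqref{load}, at most $3B/\eta$ balls of mass at least $\eta\eps$ have one of their two labels in its label set. Each ball belongs to at most $2B/\eta$ good pairs. Hence the label set meets those of at most $6(B/\eta)^2$ good pairs. A greedy selection in a fixed order gives $J\ge cR\eps^{-4}$. The two claims follow by taking expectations and by Chebyshev's inequality.
\end{proof}

\subsection{Variance and Characteristic Function}

\begin{proof}[Proof of Proposition \ref{High}]
Let $\varphi(\bm y)=\sum a(\ell_1,\dots,\ell_m)y_{\ell_1}\cdots y_{\ell_m}$, so that $H^a_m=\sum_x\varphi(\bm Z(x))$. Let each ball choose between its two parents by an independent fair coin. Denote the resulting masses by $\bm Z^*(x)$. Then $H^*=\sum_x\varphi(\bm Z^*(x))$ has the same law as $H_m^a$, and $|\bm Z^*(x)|\le M(x)$.

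Condition on $\mathcal F$ and on the coins of all balls outside the $J$ selected pairs. Since the label sets are disjoint, $H^*$ is a constant plus a sum of $J$ independent terms. The term $h$ of a pair $(i,j)$ is the sum of $\varphi(\bm Z^*(x))$ over its label set. It is a function of the labels chosen by $i$ and $j$, and $0\le h\le3(B\eps)^m$.

Because $\xi_i=\xi_j\notin\{\xi_i',\xi_j'\}$, there are nonnegative vectors $\bm y,\bm y'$ such that
\begin{equation}\label{mixed}
h(\xi_i,\xi_j)-h(\xi_i',\xi_j)-h(\xi_i,\xi_j')+h(\xi_i',\xi_j')=D(\bm y)+\one\{\xi_i'=\xi_j'\}D(\bm y'),
\end{equation}
where $D(\bm y)=\varphi(\bm y+\bm q_i+\bm q_j)-\varphi(\bm y+\bm q_i)-\varphi(\bm y+\bm q_j)+\varphi(\bm y)$. On expanding, $D(\bm y)$ consists of the monomials that contain entries of both $\bm q_i$ and $\bm q_j$. Therefore
\[
D(\bm y)\ge K^{-1}\big((q_i+q_j)^m-q_i^m-q_j^m\big)\ge c\eps^m.
\]
View the two coins as signs. The coefficient of their product in $h$ is one quarter of \eqref{mixed}, so $\Var\,h\ge c\eps^{2m}$. It follows that $\Var H_m^a\ge c\eps^{2m}\E J\ge c\eps^{2m-1}$.

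Still under the conditioning, let $h'$ be an independent copy of $h$. If $3(B\eps)^m|u|\le1$, then
\[
|\E e^{\ii uh}|^2=\E\cos\big(u(h-h')\big)\le1-\tfrac12u^2\,\Var\,h\le\exp(-cu^2\eps^{2m}).
\]
Removing the conditioning gives $|\E e^{\ii uH^*}|\le\E\exp(-cu^2\eps^{2m}J)$. Now apply Lemma \ref{Switches}.
\end{proof}

\subsection{Proof of the Berry-Esseen Theorem on a Tree}

\begin{proof}[Proof of Theorems \ref{ThmTree} and \ref{ThmMDP}(i)]
The variance bounds are contained in Propositions \ref{Cum} and \ref{High}. Let $W=\tilde H_m^a$. Since $(mr)^{mr}\le C^r(r!)^m$, the same propositions give
\[
|\kappa_r(W)|\le C^r(r!)^m\eps^{r/2-1}.
\]
As $r\le3(r-2)$ for $r\ge3$, condition \eqref{Stat} holds with $\Delta=c/\sqrt\eps$. Lemma \ref{DE} now proves Theorem \ref{ThmMDP}(i).

To bound $\Kol(W)$ we may assume that $\eps$ is small. Let $f(t)=\E e^{\ii tW}$. Proposition \ref{High} gives $|f(t)|\le e^{-ct^2}+C\eps$ for $|t|\le T$, where $T\asymp\Delta$. Esseen's inequality \cite[Section XVI.3]{Fel71} states that
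\[
\Kol(W)\le\frac1\pi\int_{-T}^T\frac{|f(t)-e^{-t^2/2}|}{|t|}\,dt+\frac CT.
\]
By Lemma \ref{Low}, the range $|t|\le\log\Delta$ contributes $O(\Delta^{-1}+\Delta^{-2}\log\Delta)$. The remaining range contributes $O(e^{-c\log^2\Delta}+\eps\log T)$. Both are $O(\sqrt\eps)$.

Finally, $0\le H_m^a\le1$ implies $|W|\le C\eps^{1/2-m}$, and so
\begin{equation}\label{crude}
\Kol(W)\ge1-\Phi(C\eps^{1/2-m}).
\end{equation}
Hence the CLT forces $\eps\to0$.
\end{proof}

\section{Sharp Results for the Homozygosity of the HDP}\label{SecHDP}

We return to the model \eqref{chain}, which is $\max\{1,\eps\}$-regular. We first show that each cumulant is close to a polynomial in $\bm\eps=(\eps_1,\dots,\eps_d)$, uniformly in $d$. We identify this polynomial using gamma processes. We then show that the third cumulant never degenerates, which gives the lower bound in Theorem \ref{ThmSharp}.

\subsection{Expansion of the Cumulants}

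A {\em history} of a set of samples is the list of partitions used at levels $d,\dots,1$. By \eqref{EP}, its probability is the product over $i$ of factors
\begin{equation}\label{Ewens}
\frac{\eps_i^{n-k}\prod_{j=1}^k(n_j-1)!}{\prod_{j=0}^{n-1}(1+j\eps_i)},
\end{equation}
where $n$ lineages arrive at level $i$ and form blocks of sizes $n_1,\dots,n_k$. Since $\nu$ is diffuse, two samples share a label exactly when their lineages merge.

\begin{lemma}\label{Expand}
Let $\bm m=(m_1,\dots,m_r)$ and $N=\sum_jm_j$. There is a homogeneous polynomial $k_{\bm m}$ of degree $N-1$ such that, for $\eps\le1/(4N)$,
\[
|\kappa(H_{m_1},\dots,H_{m_r})-k_{\bm m}(\bm\eps)|\le C\eps^N,
\]
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Every mixed moment in the cumulant is a sum of probabilities of distinct histories of at most $N$ samples. Replace $\bm\eps$ by $z\bm\eps$ in \eqref{Ewens}, where $z$ is complex and $|z|\le\rho=1/(2N\eps)$. The modulus of a history's weight is at most its probability under the parameters $|z|\bm\eps$, multiplied by
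\[
\prod_{i=1}^d\prod_{j=0}^{N-1}\frac{1+j|z|\eps_i}{1-j|z|\eps_i}\le\exp\big(\tfrac32N^2\rho\eps\big)\le e^N.
\]
So the cumulant is analytic in this disc and bounded there by a constant depending only on $N$. Its coefficient of $z^j$ is a homogeneous polynomial of degree $j$ in $\bm\eps$. By Proposition \ref{Cum} applied with $z\downarrow0$, the coefficients with $j<N-1$ vanish. By Cauchy's estimate, those with $j\ge N$ have total modulus at most $C\sum_{j\ge N}\rho^{-j}\le C\eps^N$.
\end{proof}

\subsection{Gamma Representation}

Let $\gamma_1,\dots,\gamma_d$ be independent standard gamma processes, and set
\[
X_0(t)=t,\qquad X_i(t)=\eps_i\gamma_i\big(X_{i-1}(t)/\eps_i\big).
\]
Then $(X_1,\dots,X_d)$ is a driftless subordinator in $\R_+^d$ with finite moments of all orders. Let $\Lambda$ be its L\'evy measure. The function \eqref{mudef} is $\log\E e^{sX_d(1)}$ for small $s$, so $\mu_m=\int x_d^m\,d\Lambda$. With $x_0=0$, define
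\begin{equation}\label{linear}
B_m(\bm x)=m\mu_mx_d-\sum_{i=2}^d\eps_i\frac{\partial\mu_m}{\partial\eps_i}x_{i-1}=\sum_{i=1}^db_{m,i}(x_i-x_{i-1}).
\end{equation}
The second equality uses Euler's identity, which gives $b_{m,d}=m\mu_m$.

\begin{lemma}\label{Leading}
For $m,n\ge2$,
\[
k_{(m)}=\mu_m,\qquad k_{(m,n)}=V_{m,n},\qquad k_{(m,m,m)}=\int\big(x_d^m-B_m(\bm x)\big)^3\,d\Lambda.
\]
\end{lemma}

\begin{proof}
Fix $\bm\eps$ and let $t\to\infty$. In this proof, constants may depend on $\bm\eps$.

Put $T_i=X_i(t)/t$ and $\bm T=(T_1,\dots,T_d)$, with $T_0=1$. A normalized gamma process is a Dirichlet process independent of its total mass. Apply this at each level in turn. It shows that, given $\bm T$, the measures on $[0,t]$ with distribution functions $X_i(\cdot)/X_i(t)$ form an HDP with inverse concentrations $\eps_i/(tT_{i-1})$. (For two levels, compare \cite{CD25}.) The homozygosity $H_m$ of this HDP satisfies
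\[
Q_m:=\frac1t\sum_{s\le t}\big(X_d(s)-X_d(s-)\big)^m=t^{m-1}T_d^mH_m.
\]
On the event $\max_i|T_i-1|\le1/2$, Lemma \ref{Expand} therefore gives
\begin{equation}\label{conditional}
\kappa(Q_{m_1},\dots,Q_{m_r}\mid\bm T)=t^{1-r}\Big(T_d^N\,k_{\bm m}\Big(\frac{\eps_1}{T_0},\dots,\frac{\eps_d}{T_{d-1}}\Big)+O(t^{-1})\Big).
\end{equation}
In every $L^p$, the variables $Q_m$ are bounded and $T_i-1=O(t^{-1/2})$. So the complementary event contributes less than any power of $1/t$ to the estimates below. Since $\E Q_m=\mu_m$, the case $r=1$ gives $k_{(m)}=\mu_m$.

The linear form $B_m$ is the differential of $T_d^m\mu_m(\eps_1/T_0,\dots,\eps_d/T_{d-1})$ at $\bm T=(1,\dots,1)$. Put $U_m=Q_m-B_m(\bm T)$. By \eqref{conditional}, in every $L^p$, the variable $\E(U_m\mid\bm T)$ is a constant plus $O(t^{-1})$. For $r\ge2$, the conditional cumulants of the $U_{m_j}$ equal those of the $Q_{m_j}$, which are $t^{1-r}(k_{\bm m}(\bm\eps)+O(t^{-1/2}))$ in every $L^p$. Hence
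\[
\cov(U_m,T_i)=O(t^{-3/2}),\qquad \cov(U_m,U_n)=t^{-1}k_{(m,n)}+O(t^{-3/2}),
\]
and
\begin{align*}
\kappa_3(U_m)&=\E\,\kappa_3(U_m\mid\bm T)+3\,\cov\big(\E(U_m\mid\bm T),\Var(U_m\mid\bm T)\big)+\kappa_3\big(\E(U_m\mid\bm T)\big)\\
&=t^{-2}k_{(m,m,m)}+O(t^{-5/2}).
\end{align*}

On the other hand, $tU_m$ is the sum of $\psi_m(\bm x)=x_d^m-B_m(\bm x)$ over a Poisson process with intensity $t\Lambda$. By Campbell's formula, the three left sides are exactly $t^{-1}\int\psi_mx_i\,d\Lambda$, $t^{-1}\int\psi_m\psi_n\,d\Lambda$, and $t^{-2}\int\psi_m^3\,d\Lambda$. This proves the third formula. It also shows that $\psi_m$ is orthogonal to all linear forms, so
\[
k_{(m,n)}=\int\psi_m\psi_n\,d\Lambda=\mu_{m+n}-\int B_mB_n\,d\Lambda.
\]
The variables $X_i(1)-X_{i-1}(1)$ are martingale differences with variances $\eps_i$. By \eqref{linear}, the last integral is thus $\sum_i\eps_ib_{m,i}b_{n,i}$.
\end{proof}

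\begin{proof}[Proof of Theorem \ref{ThmJoint}]
The expansions follow from Lemmas \ref{Expand} and \ref{Leading}. Theorem \ref{ThmTree} then gives $V_{m,m}\asymp\eps^{2m-1}$. Consequently
\[
(H_m-\mu_m)/\sqrt{V_{m,m}}=(1+O(\eps))\tilde H_m+O(\sqrt\eps)
\]
with deterministic error terms, and this change affects $\Kol$ by $O(\sqrt\eps)$. By Proposition \ref{Cum}, every joint cumulant of order $r\ge3$ of the variables $\eps^{1/2-m}(H_m-\mu_m)$ is $O(\eps^{r/2-1})$. The joint convergence follows by the method of moments.
\end{proof}

\subsection{Positivity of the Third Cumulant}

A Bernstein function is called {\em complete} if its L\'evy measure has a completely monotone density. This class contains $\lambda\mapsto\theta\log(1+\lambda/\theta)$ and is closed under composition \cite[Chapters 6 and 7]{SSV12}. So the L\'evy density of $X_d$ has the form $\int e^{-xy}\,\omega(dy)$ for a positive measure $\omega$. It follows that $\mu_n/n!=\int y^{-n-1}\,\omega(dy)$ is log-convex in $n\ge1$. Since $\mu_1=1$ and $\mu_2=\eps$, we get
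\begin{equation}\label{growth}
\mu_{n+1}\ge\frac{(n+1)\eps}2\,\mu_n,\qquad \mu_n\ge n!\,(\eps/2)^{n-1}.
\end{equation}

\begin{lemma}\label{Skew}
For all $d$ and $\bm\eps$, we have $k_{(m,m,m)}\ge\frac18\mu_3(m\mu_m)^3\ge c\eps^{3m-1}$.
\end{lemma}

\begin{proof}
Let $Y$ be the variable $x_d^{m-1}$ under the probability measure $x_d^3\,d\Lambda/\mu_3$. Its moments are $u_k=\mu_{3+k(m-1)}/\mu_3$. Log-convexity of $\mu_n/n!$ gives
\[
u_1\ge\frac{(m+1)(m+2)}6\mu_m\ge m\mu_m,\qquad
\frac{u_1u_3}{u_2^2}\ge\prod_{j=1}^{m-1}\frac{2m+1+j}{m+2+j}\ge\frac{2m+2}{m+3}\ge\frac65.
\]
Since $\mu_m$ has nonnegative coefficients, \eqref{linear} shows that $B_m(\bm x)\le m\mu_mx_d\le u_1x_d$ on $\R_+^d$. Put $y=u_2/u_1^2$. By Lemma \ref{Leading},
\[
\frac{k_{(m,m,m)}}{\mu_3}\ge\E(Y-u_1)^3=u_3-3u_1u_2+2u_1^3\ge u_1^3\Big(\frac65y^2-3y+2\Big)\ge\frac{u_1^3}8.
\]
The second inequality of the lemma follows from \eqref{growth}.
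\end{proof}

\subsection{Proof of the Two-Sided Bound}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
The upper bound follows from Theorem \ref{ThmTree} when $\eps\le1$, and is trivial otherwise. For the lower bound, put $W=\tilde H_m$ and consider three ranges.

{\em Small $\eps$.} Lemmas \ref{Expand} and \ref{Skew} and the upper bound on the variance give $\kappa_3(W)\ge c\sqrt\eps$. Fix a smooth function $\chi\ge0$, not identically zero, with compact support in $(0,1)$. Then $\phi(x)=\int\chi(t)\sin(tx)\,dt$ is an odd Schwartz function, so $\int\phi\,d\Phi=0$. Integration by parts and Lemma \ref{Low} give
\[
\|\phi'\|_{L^1}\Kol(W)\ge|\E\phi(W)|\ge\frac{\kappa_3(W)}6\int\chi(t)t^3e^{-t^2/2}\,dt-C\eps.
\]
Thus $\Kol(W)\ge c\sqrt\eps$ for $\eps\le\eps_0$, where $\eps_0>0$ depends only on $m$.

{\em The range $\eps_0\le\eps\le72m^2$.} The model is $72m^2$-regular, and \eqref{crude} gives $\Kol(W)\ge c$.

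{\em The range $\eps\ge72m^2$.} Two samples have different labels with probability
\[
q=\prod_{i=1}^d(1+\eps_i)^{-1}\le\frac1{72m^2}.
\]
Let $Y=1-H_m\ge0$. A union bound gives $\E Y\le mq$.

Now add samples one at a time. By \eqref{Ewens}, if a new lineage meets $n$ older lineages at level $i$, it follows each of them with probability $1/(\theta_i+n)$ and otherwise stays alone. Whatever the older history, it merges at some level with probability at least $1-q$. If there are at most three older samples, it thus receives the label of any prescribed one with probability at least $(1-q)/3$.

Require that samples $1$ and $2$ differ, that $3$ agrees with $1$, and that $4$ agrees with $2$. This gives
\[
\E Y^2\ge\E(1-H_2)^2\ge q(1-q)^2/9\ge q/36\ge2(\E Y)^2.
\]
Hence $\Var Y\ge(\E Y)^2$, and $W=(\E Y-Y)/\sqrt{\Var Y}\le1$. So $\Kol(W)\ge1-\Phi(1)$.
\end{proof}

\subsection{Proof of the Sharpness of the Moderate Deviation Range}

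\begin{proof}[Proof of Theorem \ref{ThmMDP}(ii)]
Here constants depend only on $m$. Consider the histories in which $N$ samples all merge. Their numerators in \eqref{Ewens} have total degree $N-1$, so they sum to $k_{(N)}=\mu_N$. Therefore, for every $N\ge2$,
\begin{equation}\label{meanN}
e^{-N^2\eps/2}\mu_N\le\E H_N\le\mu_N.
\end{equation}
Next, place a history of $N$ samples beside a history of $m$ other samples, with no merger between them. By \eqref{Ewens}, the probability of the combined history is at least $e^{-Nm\eps}$ times the product of the two probabilities. It follows that
\[
\cov(H_N,H_m)\ge\E H_{N+m}-Nm\eps\,\E H_N\,\E H_m.
\]

Let $y=x\sqrt{\Var H_m}$ and $N=\lceil A(x/\sqrt\eps)^{1/m}\rceil$, where $A$ is a large constant. Then $N\to\infty$ and $N^2\eps\to0$. By \eqref{growth} and \eqref{meanN}, eventually
\[
\frac{\cov(H_N,H_m)}{\E H_N}\ge\frac12\Big(\frac{N\eps}2\Big)^m-CN\eps^m\ge\frac14\Big(\frac{N\eps}2\Big)^m\ge2y.
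\]
Since $H_m\le1$, we also have $\cov(H_N,H_m)\le y\,\E H_N+\E(H_N\one\{\tilde H_m>x\})$. The Cauchy-Schwarz inequality now gives
\[
P(\tilde H_m>x)\ge y^2\frac{(\E H_N)^2}{\E H_N^2}.
\]
Proposition \ref{Cum} gives $\E H_N^2\le2(12N\eps)^{2N-2}$, while \eqref{growth} and \eqref{meanN} give $\E H_N\ge(cN\eps)^{N-1}$. Also $y\ge\eps^m$ eventually. Hence
\[
\log P(\tilde H_m>x)\ge-CN-2m\log(1/\eps).
\]
Both terms are $o(x^2)$, because $x^{2m-1}\sqrt\eps\to\infty$.
\end{proof}

\section{Final Remarks}\label{SecFinal}

\subsection{} Theorem \ref{ThmSharp} shows that the rate in Theorem \ref{ThmTree} cannot be improved over the class of regular models. We have not proved a matching lower bound for each tree or for positive discounts. In that generality we also give only the order of the variance.

\subsection{} Proposition \ref{Cum} holds for all parameters. Regularity is needed to match it with a lower bound on the variance. The cases not covered include discounts tending to one, and the finite dimensional HDP with $n=o(\min\{\alpha,\beta\})$.

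\subsection{} Lemma \ref{Low} suggests that for the HDP, $\Kol(\tilde H_m)\sim\kappa_3(\tilde H_m)/(6\sqrt{2\pi})$ as $\eps\to0$. A proof along our lines would need an estimate like Proposition \ref{High} for $|u|\le A\eps^{-m}$ with $A$ arbitrarily large. We leave this open, together with the analogue of Theorem \ref{ThmSharp} in total variation.

\end{document}
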